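# Equation of State of Dense Nuclear Matter from Heavy-Ion Inference beyond the Mean-Field Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian analyses of proton flow with quantum molecular dynamics (QMD) constrain a density dependent potential $V$, which is converted to an equation of state (EoS) by a mean-field formula. Here that step is replaced by rigorous upper and lower bounds on the free energy of the fitted Hamiltonian, valid at all temperatures and also across phase transitions. In cold, stable matter the leading correction is a shift of the argument of $V$ by 0.14 times the saturation density $n_0$. For the hard Skyrme potential, the energy per baryon at $4n_0$ is fixed to about $\pm4$ MeV and lies 9–17 MeV below the mean-field value. The bounds can be applied to existing posterior samples without new simulations. No new fit to data is made.

---

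The equation of state of strongly interacting matter at a few times the saturation density $n_0=0.16\ \mathrm{fm}^{-3}$ controls both neutron star structure and the flow of baryons in heavy-ion collisions. The sign problem keeps this region out of reach of lattice QCD. For isospin symmetric matter, the main constraints therefore come from comparing transport models with flow data [1,2].

Omana Kuttan, Steinheimer, Zhou and Stoecker [3] used Bayesian inference to constrain a flexible potential $V(n)$ in the UrQMD model up to $4n_0$. Later UrQMD studies added momentum and isospin dependence [4], and the present status is reviewed in Ref. [5]. In these works, the EoS assigned to the interaction is its mean-field EoS. However, QMD is an $N$-body theory with correlations and a finite interaction range. The resulting difference is not part of the credible bands of Ref. [3], and more precise data cannot reduce it.

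Departures of QMD from mean-field behavior have been seen in box simulations and have motivated modified force calculations [6]. Similar effects are treated numerically or approximately for soft-matter models with local-density potentials [7]. On the rigorous side, the Lebowitz–Penrose theorem and its extensions establish mean-field behavior for infinite or sufficiently long range [8]. They give no numerical error at the range used in a transport code.

This work derives explicit two-sided bounds at the actual range, for a general nonlinear $V$. To my knowledge these are the first such bounds. They determine the leading correction to the cold EoS of Ref. [3] and extend the constraint to finite temperature with a proven error.

The Hamiltonian fitted in Ref. [3] is [9]

$$
H=\sum_i\sqrt{m_i^2+\mathbf p_i^2}+\sum_iV(x_i),\qquad x_i=\sum_{j\ne i}G(\mathbf r_i-\mathbf r_j),
\tag{1}
$$

$$
G(\mathbf r)=g\,e^{-r^2/4s},\qquad g=(4\pi s)^{-3/2}.
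$$

Here $\hbar=c=1$ and $s=1\ \mathrm{fm}^2$, so $g=0.1403\,n_0$. The kernel has unit integral and Fourier transform $e^{-sk^2}$. In what follows $V$ is any continuous function on $[0,\infty)$, common to all baryon species. Mesons are free and antibaryons are neglected.

Two kinds of statistics are covered. Boltzmann statistics describes the classical particles that QMD propagates. Fermi statistics, obtained by quantizing Eq. (1), corresponds to the Fermi gas term in the cold EoS of Ref. [3].

Let $\Xi$ be the grand partition function in a periodic cube of volume $\Omega$. The pressure and free energy density are

$$
P(T,\mu)=\limsup_{\Omega\to\infty}\frac{T\ln\Xi}{\Omega},\qquad f(T,n)=\sup_\mu\,[\mu n-P(T,\mu)].
$$

At $T=0$, $T\ln\Xi$ means minus the lowest value of $H-\mu N$. With $f_{\rm id}$ the ideal gas value, the EoS is fixed by the interaction free energy per baryon,

$$
W(T,n)=\frac{f(T,n)-f_{\rm id}(T,n)}{n}.
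\tag{2}
$$

The relation $P=P_{\rm id}+n^2V'(n)$ used in Ref. [3] is the approximation $W=V$.

The bounds on $W$ involve two properties of the ideal gas at the same $T$ and $n$:

$$
d=\int\!\frac{d^3k}{(2\pi)^3}\,e^{-sk^2}S(k),\qquad v=n\int\!\frac{d^3k}{(2\pi)^3}\,e^{-2sk^2}S(k).
\tag{3}
$$

The structure factor is $S=1$ for Boltzmann statistics. For fermions with occupation numbers $\nu_\sigma$, where $\sigma$ labels species and spin, it is

$$
S(k)=1-\frac1n\sum_\sigma\int\!\frac{d^3p}{(2\pi)^3}\,\nu_\sigma(\mathbf p)\,\nu_\sigma(\mathbf p+\mathbf k).
$$

**Theorem 1.** *Let $T\ge0$ and $n>0$, with either statistics.*

*(a) If $V(x)\ge c_--\lambda/(x+g)$ for all $x\ge0$, with $\lambda\ge0$, then*

$$
W(T,n)\ge c_--\lambda/n.
\tag{4}
$$

*(b) Put $y=x-n+g$. If $V(x)\le c_++ay+by^2+Ae^{(x-x_*)/g}$ for all $x\ge0$, with $b,A\ge0$, then*

$$
W(T,n)\le c_++ad+b(v+gd)+Ae^{-(x_*-1.22n)/g}.
\tag{5}
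$$

The proofs are given in appendices A and B. The many-body problem is thus reduced to comparing $V$ with two functions of one variable. The most useful choice makes both functions touch $V$ at the shifted density $w=n-g$.

**Corollary.** *Let $w=n-g>0$, $V'(w)\ge0$ and $b\ge0$. Suppose that for all $x\ge0$*

$$
\frac{n}{x+g}\,V'(w)(x-w)\le V(x)-V(w)\le V'(w)(x-w)+b(x-w)^2 .
\tag{6}
$$

*Then, at every temperature and for either statistics,*

$$
0\le W(T,n)-V(n-g)\le g\left[V'(w)+b\left(2^{-3/2}n+g\right)\right].
\tag{7}
$$

*For cold symmetric matter of fermionic nucleons, with $k_F=(3\pi^2n/2)^{1/3}$,*

$$
0\le W(0,n)-V(n-g)\le d_0\left[V'(w)+b\left(\frac n4+g\right)\right],\qquad d_0=\frac{3}{16\pi^2s^2k_F}.
\tag{8}
$$

The left inequality in Eq. (6) is a stability condition. It says that $\rho V(\rho-g)$ lies above its tangent at $\rho=n$. It holds for every convex $V$ with $V'(w)\ge0$, and it also admits potentials that soften.

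Equation (8) is the main result for cold matter. The ratio $d_0/g$ is 0.50, 0.44 and 0.40 at $2n_0$, $3n_0$ and $4n_0$. The shift scales as $s^{-3/2}$ and the width of the window as $s^{-2}$. For smooth $V$ satisfying Eq. (6) with a fixed $b$, this gives

$$
W(0,n)=V(n)-gV'(n)+O(s^{-2}),
\tag{9}
$$

so the shift is the exact leading correction to mean-field theory. Its origin is simple. A cold fluid suppresses long wavelength fluctuations, so the smeared density at a baryon is close to $n$ when that baryon is counted. Equation (1) leaves out its contribution $g$.

A strongly softening potential, such as the one found from 13 of the 15 data points in Ref. [3], can violate Eq. (6). Hot matter then requires a Maxwell construction for the thermal and potential terms together. Define

$$
f_B(\rho)=T\rho\,[\ln(\rho/q)-1],\qquad q=\sum_\sigma\int\!\frac{d^3p}{(2\pi)^3}\,e^{-\sqrt{m_\sigma^2+p^2}/T}.
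$$

Let $\varphi(n)$ be the closed convex envelope of the curve $f_B(\rho)+\rho V(\rho-g)$, $\rho\ge g$, together with the vacuum point $(0,0)$.

**Theorem 2.** *For every continuous $V$, every $T>0$ and either statistics,*

$$
f(T,n)\ge\varphi(n)-\zeta(5/2)\,gT .
\tag{10}
$$

The proof is given in appendix C. The last term does not depend on $V$ and equals $3.0\ \mathrm{MeV/fm^3}$ at $T=100$ MeV. Since $f$ is convex, the upper bound on $f$ from Eq. (5) can also be replaced by its convex envelope. For Boltzmann statistics and bounded $V''$, the exact free energy therefore lies between the Maxwell constructions of two curves that differ by $O(g)$ at fixed density. No assumption about the phase structure is needed.

*Closure tests.* The lower bounds are checked against two solvable cases, both treated in appendix D.

The first is the classical ground state. On a simple cubic lattice of density $n\ge2n_0$, every baryon has $x_i=n-g+\eta n$ with $0<\eta<10^{-7}$. Under the stability condition, this gives

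$$
V(n-g)\le W(0,n)\le V(n-g+\eta n).
$$

The lower edge of Eq. (7) is thus attained to this accuracy.

The second is the Boltzmann fluid with $V(x)=-T\ln[(x+g)/q]$ at a fixed $T$. Its partition function can be summed exactly, and $f-\varphi\to-\zeta(5/2)gT$ at large density. The constant in Theorem 2 is therefore the best possible.

*Results based on nuclear potentials:* Table I evaluates the bounds for the standard hard and soft Skyrme potentials [10]. At $4n_0$, these span a large part of the range on which the emulators of Ref. [3] were trained. All entries follow from the closed formulas in appendix E.

| Potential | $n/n_0$ | Mean field $V(n)$ | Lower bound, all $T$ | Upper bound, $T=0$ | Upper bound, all $T$ |
|---|---|---|---|---|---|
| hard | 2 | −30.0 | −34.1 | −31.1 | −27.6 |
| hard | 3 | 25.5 | 14.8 | 20.7 | 29.0 |
| hard | 4 | 128.0 | 110.7 | 119.0 | 132.7 |
| soft | 2 | −42.1 | −42.7 | −41.7 | −40.5 |
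| soft | 3 | −30.2 | −32.6 | −31.0 | −28.6 |
| soft | 4 | −7.2 | −11.1 | −9.0 | −5.6 |

**Table I.** Bounds on $W$ in MeV from Eqs. (7) and (8), rounded outward.

At $T=0$ the mean-field value is excluded in five of the six cases. The correction grows with the stiffness. At $3n_0$, the leading term $gV'$ is 9.7 MeV per baryon for each $100\ \mathrm{MeV/fm^3}$ of mean-field interaction pressure $n^2V'$. It therefore matters most for a stiff EoS, which is what the full data set of Ref. [3] favors.

The pressure is constrained through the exact relation

$$
\int_{n_1}^{n_2}(P-P_{\rm id})\,\frac{dn}{n^2}=W(T,n_2)-W(T,n_1).
\tag{11}
$$

For the hard potential at $T=0$, the interaction pressure averaged with this weight over $2n_0$–$4n_0$ lies between 90.8 and $98.0\ \mathrm{MeV/fm^3}$. The mean-field value is $101.1\ \mathrm{MeV/fm^3}$.

The same procedure applies to the posterior of Ref. [3]. Its likelihood was computed from the dynamics of Eq. (1), so the posterior for $V$ remains valid. Each sample yields a lower and an upper bound on $W(T,n)$. The interval from the $\alpha$ quantile of the lower bounds to the $1-\alpha$ quantile of the upper bounds contains $W$ with posterior probability at least $1-2\alpha$.

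The upper bound is insensitive to the poorly constrained tail of $V$, because the exponential in Theorem 1(b) dominates any polynomial. For example, adding a slope of $1\ \mathrm{GeV}/n_0$ above $6n_0$ raises the bound at $n\le4n_0$ by less than 0.02 MeV. The lower bound does require that $V$ not fall too far at high density, since a denser phase would then take over. Polynomials that tend to $-\infty$ must be continued differently beyond the densities that the collisions probe.

*Conclusion.* The potential inferred from proton flow determines the EoS of the fitted Hamiltonian within explicit bounds at every temperature. In cold, stable matter the interaction energy per baryon lies in a narrow window above $V(n-0.14\,n_0)$. For the hard Skyrme potential, this window excludes the mean-field value at all three densities examined. In hot classical matter, the Maxwell construction holds with an error of first order in $g$.

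These results improve the EoS that follows from the inference of Ref. [3]. They do not narrow the posterior for $V$ or extend the density reach of the data. The posterior samples are not tabulated in Ref. [3], so corrected credible bands are not evaluated here. Identifying the EoS of Eq. (1) with that of QCD remains a model assumption, and momentum dependent forces, which may bias the inferred stiffness [5], are not covered.

## Appendix A: The lower bound

In the periodic cube, $G$ is replaced by the sum over its images,

$$
G_\Omega(\mathbf r)=\frac1\Omega\sum_{\mathbf k}e^{-sk^2}e^{i\mathbf k\cdot\mathbf r}.
$$

This function is positive and has unit integral. Its maximum $g_\Omega=G_\Omega(0)$ satisfies $g_\Omega\ge g$ and tends to $g$ as $\Omega\to\infty$. Write $G_{ij}=G_\Omega(\mathbf r_i-\mathbf r_j)$ and $\rho_i=\sum_jG_{ij}=x_i+g_\Omega$.

**Lemma.** *Every configuration satisfies $\sum_i1/\rho_i\le\Omega$.*

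*Proof.* Put $\omega_i=1/\rho_i$. All Fourier coefficients of $G_\Omega$ are positive, so keeping only $\mathbf k=0$ gives the first inequality in

$$
\frac1\Omega\Big(\sum_i\omega_i\Big)^2\le\sum_{ij}\omega_i\omega_jG_{ij}\le\sum_{ij}\frac{\omega_i^2+\omega_j^2}{2}G_{ij}=\sum_i\omega_i^2\rho_i=\sum_i\omega_i .
$$

The second inequality uses $G_{ij}\ge0$. ∎

The Fourier step is the standard argument for positive definite pair potentials [11], which covers linear $V$. The weights $1/\rho_i$ also appear in Willerton's comparison of the spread and magnitude of a metric space [12]. Here they allow a nonlinear $V$.

Since $(x+g_\Omega)/(x+g)\le g_\Omega/g$, the lemma implies

$$
\sum_i\frac1{x_i+g}\le\frac{g_\Omega}{g}\,\Omega .
\tag{A1}
$$

Under the hypothesis of Theorem 1(a), every configuration therefore obeys

$$
\sum_iV(x_i)\ge c_-N-\lambda\Omega\,g_\Omega/g .
$$

The potential is a multiplication operator, so this is also an operator inequality. For either statistics it follows that $P(T,\mu)\le P_{\rm id}(T,\mu-c_-)+\lambda$. The Legendre transform gives $f\ge f_{\rm id}+c_-n-\lambda$, which is Eq. (4). ∎

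## Appendix B: The upper bound

Take as trial state the grand canonical ideal gas with limiting density $n$, or its ground state at $T=0$. The Gibbs variational principle gives, for every $\mu$,

$$
P(T,\mu)\ge\mu n-f_{\rm id}(T,n)-n\limsup_{\Omega\to\infty}\langle V(x)\rangle .
$$

Here $x$ is the interaction density of a baryon conditioned to sit at the origin, with its label $\sigma$ drawn with probability $n_\sigma/n$. Hence $W\le\limsup\langle V(x)\rangle$. It suffices to show that, as $\Omega\to\infty$,

$$
\langle y\rangle=d,\qquad\langle y^2\rangle\le v+gd,\qquad\langle e^{x/g}\rangle\le e^{1.22n/g}.
\tag{B1}
$$

The calculation is done in the finite cube with the subscript $\Omega$ suppressed. The momentum sums then converge to the integrals in Eq. (3).

For fermions, different labels $\sigma$ are independent. By Wick's theorem, the correlation functions for each label are determinants $\det K_\sigma(\mathbf r_i,\mathbf r_j)$ of the one-body density matrix, which satisfies $0\le K_\sigma\le1$. For any such determinantal kernel $K$, the sum $\sum_jG(\mathbf r_j)$ has

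$$
\text{mean}=\operatorname{Tr}KG,\qquad\text{variance}=\operatorname{Tr}KG^2-\operatorname{Tr}KGKG,
$$

where $G$ acts by multiplication. Without conditioning, summing over $\sigma$ gives mean $n$ and variance $v$.

Conditioning on a baryon with label $\sigma$ at the origin replaces its kernel by the Schur complement [13]

$$
K_\sigma'=K_\sigma-|\psi\rangle\langle\psi|,\qquad\psi(\mathbf r)=K_\sigma(\mathbf r,0)/\sqrt{n_\sigma}.
$$

The other kernels are unchanged. With $h_\sigma=\langle\psi|G|\psi\rangle$, the conditional mean of $x$ is $n-h_\sigma$. Its conditional variance is

$$
v-\langle\psi|G^2|\psi\rangle+2\langle\psi|GK_\sigma G|\psi\rangle-h_\sigma^2
\le v+\langle\psi|G^2|\psi\rangle-h_\sigma^2
\le v+h_\sigma(g-h_\sigma).
$$

The two steps use $K_\sigma\le1$ and $0\le G\le g$. Therefore

$$
\langle y\rangle_\sigma=g-h_\sigma,\qquad\langle y^2\rangle_\sigma\le v+g(g-h_\sigma).
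$$

Parseval's identity gives

$$
\sum_\sigma\frac{n_\sigma}{n}h_\sigma=\frac1n\sum_\sigma\int d^3r\,G(\mathbf r)\,|K_\sigma(\mathbf r,0)|^2=g-d,
$$

which proves the first two relations in Eq. (B1).

For the third, expand $e^{x/g}=\prod_j[1+(e^{G(\mathbf r_j)/g}-1)]$ into nonnegative terms. Since $0\le K'_\sigma\le K_\sigma$, Hadamard's inequality bounds each $m$-point correlation function, summed over labels, by $n^m$. Using $\int G^m=g^{m-1}m^{-3/2}$,

$$
\ln\langle e^{x/g}\rangle\le n\int d^3r\,(e^{G/g}-1)=\frac ng\sum_{m\ge1}\frac1{m!\,m^{3/2}}<1.22\,\frac ng .
$$

For Boltzmann statistics, the other baryons form a Poisson process. Then $\langle y\rangle=g=d$ and $\langle y^2\rangle=v+g^2$, and the first inequality in the last display is an equality. This proves Theorem 1(b). ∎

For the corollary, choose

$$
\lambda=n^2V'(w),\quad c_-=V(w)+\lambda/n,\quad c_+=V(w),\quad a=V'(w),\quad A=0 .
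$$

The two hypotheses of Theorem 1 then become Eq. (6). Since $S\le1$, one has $d\le g$ and $v\le2^{-3/2}ng$, which gives Eq. (7).

At $T=0$, the overlap of two Fermi spheres gives $S=3k/4k_F-k^3/16k_F^3$ for $k\le2k_F$, and $S=1$ above. Thus $S\le3k/4k_F$ for all $k$. From

$$
\int\!\frac{d^3k}{(2\pi)^3}\,k\,e^{-sk^2}=\frac1{4\pi^2s^2}
$$

one obtains $d\le d_0$ and $v\le nd_0/4$, which gives Eq. (8). ∎

The tail estimate in the text uses $\max(x-x_*,0)\le(g/e)\,e^{(x-x_*)/g}$. A slope of $1\ \mathrm{GeV}/n_0$ corresponds to $A<52$ MeV. For $x_*=6n_0$ and $n\le4n_0$, the exponential in Eq. (5) is below $3.5\times10^{-4}$.

## Appendix C: The Maxwell construction

The proof of Theorem 2 rests on an exact evaluation of

$$
Y(z)=\sum_{N\ge0}\frac{z^N}{N!}\int d^{3N}r\,\prod_{i=1}^N\rho_i,\qquad0<z<1/e .
$$

Expanding $\prod_i\sum_jG_{ij}$ gives one term for each map $i\mapsto j(i)$ of $\{1,\dots,N\}$ into itself. Each connected component of such a map is a cycle of some length $m\ge1$, with a rooted tree attached at every cycle vertex.

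Integrate over the vertices outside the cycle, starting from the leaves. Each contributes $\int G_\Omega=1$. The remaining cycle contributes $t_m=\sum_{\mathbf k}e^{-msk^2}$.

The exponential generating function of labeled rooted trees is the solution $\tau\in(0,1)$ of $\tau e^{-\tau}=z$. That of a cycle of $m$ such trees is $\tau^m/m$ [14]. The weights factorize over components, so

$$
\ln Y=\sum_{m\ge1}\frac{t_m\tau^m}{m}=-\sum_{\mathbf k}\ln\big(1-\tau e^{-sk^2}\big).
$$

For $\tau<1$ this Riemann sum converges, giving

$$
\lim_{\Omega\to\infty}\frac{\ln Y}{\Omega}=g\sum_{m\ge1}\frac{\tau^m}{m^{5/2}}<g\,\zeta(5/2).
\tag{C1}
$$

Next, for either statistics,

$$
\Xi(\mu)\le\sum_N\frac1{N!}\int d^{3N}r\,\prod_iq_\Omega\,e^{[\mu-V(x_i)]/T},\qquad q_\Omega\to q .
\tag{C2}
$$

For Boltzmann statistics this is an equality with $q_\Omega=q$. For fermions, apply the Golden–Thompson inequality $\operatorname{Tr}e^{X+Z}\le\operatorname{Tr}e^Xe^Z$ to the kinetic and potential terms at fixed particle numbers. The diagonal of the kinetic factor is a product of determinants of positive semidefinite matrices. Hadamard's inequality bounds each determinant by the product of its diagonal entries. Summing over labels gives Eq. (C2), with $q_\Omega$ the finite-volume momentum sum.

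Now define

$$
p_*(\mu)=\max\Big\{0,\ \sup_{\rho\ge g}\big[\mu\rho-f_B(\rho)-\rho V(\rho-g)\big]\Big\},
$$

so that $\varphi(n)=\sup_\mu[\mu n-p_*(\mu)]$. Fix a $\mu$ at which $p_*$ is finite. If there is none, then $\varphi=-\infty$ and nothing needs proof. Setting $\rho=x+g$ in the definition of $p_*$ gives

$$
q\,e^{[\mu-V(x)]/T}\le\frac{x+g}{e}\,\exp\frac{p_*(\mu)}{T(x+g)}\qquad(x\ge0).
\tag{C3}
$$

Let $\delta>0$, and take $\Omega$ so large that $q_\Omega\le qe^{\delta/2T}$. Insert Eq. (C3) into Eq. (C2) at chemical potential $\mu-\delta$. Using $x_i+g\le\rho_i$, $p_*\ge0$ and Eq. (A1),

$$
\Xi(\mu-\delta)\le\exp\Big[\frac{p_*(\mu)\,\Omega\,g_\Omega}{Tg}\Big]\;Y\big(e^{-1-\delta/2T}\big).
$$

By Eq. (C1), $P(T,\mu-\delta)\le p_*(\mu)+\zeta(5/2)gT$. Hence

$$
f(T,n)\ge(\mu-\delta)n-p_*(\mu)-\zeta(5/2)gT .
$$

Letting $\delta\to0$ and taking the supremum over $\mu$ proves Eq. (10). ∎

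## Appendix D: The closure tests

For the simple cubic lattice of density $n$, Poisson summation gives

$$
x_i+g=n\Big[\sum_{m\in\mathbb Z}e^{-4\pi^2sn^{2/3}m^2}\Big]^3=n(1+\eta).
$$

For $n\ge2n_0$ one has $4\pi^2sn^{2/3}>18.4$, so $0<\eta<10^{-7}$. Classical nucleons at rest on this lattice form a trial state, and the mismatch at the faces of the cube costs only a surface term. Thus $W(0,n)\le V(n-g+\eta n)$. Theorem 1(a) supplies the lower bound.

For $V(x)=-T\ln[(x+g)/q]$, one has $f_B(\rho)+\rho V(\rho-g)=-T\rho$, so $\varphi(n)=-Tn$. The Boltzmann partition function is $Y(e^{\mu/T})$ with $t_1=\Omega g_\Omega$ replaced by $\Omega g$, which does not affect the limit. Therefore

$$
P=gT\sum_{m\ge1}\frac{\tau^m}{m^{5/2}},\qquad\tau e^{-\tau}=e^{\mu/T},\qquad\mu<-T .
$$

For $\mu\ge-T$ the partition function diverges. As $\mu$ increases to $-T$, the pressure increases to $\zeta(5/2)gT$. Hence

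$$
f-\varphi=\sup_{\mu<-T}\,[(\mu+T)n-P]\longrightarrow-\zeta(5/2)gT\qquad(n\to\infty).
$$

No smaller constant is possible in Eq. (10).

## Appendix E: The Skyrme potentials

In this appendix densities are in units of $n_0$ and energies in MeV. The potentials have the form $V(x)=-Bx+Cx^\gamma$, with

- hard: $B=62$, $C=23.5$, $\gamma=2$;
- soft: $B=178$, $C=1818/13$, $\gamma=7/6$.

Both are convex, and $V'(w)>0$ at the three densities used. The left inequality of Eq. (6) therefore holds.

For the right inequality, Taylor's formula gives

$$
\frac{x^\gamma-w^\gamma-\gamma w^{\gamma-1}(x-w)}{(x-w)^2}=\gamma(\gamma-1)\int_0^1(1-t)\,[w+t(x-w)]^{\gamma-2}\,dt .
$$

For $1<\gamma\le2$ this expression does not increase with $x$. Its largest value is at $x=0$, so one may take $b=C(\gamma-1)w^{\gamma-2}$. The inputs to Table I are listed in Table II.

| $n$ | $w$ | $d_0$ | hard: $V(w),\ V'(w),\ b$ | soft: $V(w),\ V'(w),\ b$ |
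|---|---|---|---|---|
| 2 | 1.8597 | 0.07070 | −34.03, 25.41, 23.5 | −42.62, 2.93, 13.90 |
| 3 | 2.8597 | 0.06176 | 14.88, 72.41, 23.5 | −32.57, 16.38, 9.71 |
| 4 | 3.8597 | 0.05611 | 110.78, 119.41, 23.5 | −11.00, 26.34, 7.56 |

**Table II.** Quantities entering Eqs. (7) and (8).
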